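\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hardy}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\vf}{\mathbf{f}}
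\newcommand{\vg}{\mathbf{g}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\hk}[1]{\lvert\!|\!|#1|\!|\!\rvert}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\phi}{\varphi}

\title{\bfseries A short proof of the Bergelson--Moreira--Richter theorem on multiple ergodic averages along functions from a Hardy field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergelson, Moreira and Richter proved that suitably weighted averages of
$T^{[f_1(n)]}h_1\cdots T^{[f_k(n)]}h_k$ converge in $L^2$ when $f_1,\dots,f_k$ are functions of polynomial growth from a Hardy field. They also gave conditions for joint ergodicity and multiple recurrence, and deduced an extension of Szemer\'edi's theorem. Their proof rests on Richter's equidistribution theorems for nilmanifolds. We give a short proof of the full result whose only deep input is the Host--Kra structure theorem. The Taylor polynomials of the $f_i$ trace a curve in an auxiliary nilmanifold. Every limit measure of this curve has a one-parameter group of symmetries in each non-trivial quotient, and this forces it to be the Haar measure.
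\end{abstract}

{\small\tableofcontents}

\section{Introduction}

We give a short proof, in full generality, of the two main theorems of Bergelson, Moreira and Richter \cite{BMR}. The statements, recalled below as Theorems~\ref{thmA} and~\ref{thmB}, are theirs. The main simplification is in the treatment of nilsystems.

\subsection{Combinatorial results}

A \emph{Hardy field} is a field of germs at $+\infty$ of real functions that is closed under differentiation. We write $f\ll g$ if $f=O(g)$ and $f\prec g$ if $f=o(g)$. A function has \emph{polynomial growth} if it is $O(t^D)$ for some $D$. Polynomials $q_1,\dots,q_\ell\in\Z[t]$ are \emph{jointly intersective} if they have a common root modulo every natural number. We put $[x]=\lfloor x+1/2\rfloor$ and $\vf=(f_1,\dots,f_k)$.

\begin{Maintheorem}[{\cite[Theorem A]{BMR}}]\label{thmA}
Let $f_1,\dots,f_k$ have polynomial growth and lie in a Hardy field. Suppose that one of the following holds.
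\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{c1} $|\xi\cdot\vf(t)-q(t)|\to\infty$ for all $\xi\in\R^k\setminus\{0\}$ and $q\in\Z[t]$.
\item\label{c2} There are jointly intersective $q_1,\dots,q_\ell\in\Z[t]$ whose real span contains every $p\in\R[t]$ such that $\xi\cdot\vf(t)-p(t)\to0$ for some $\xi\in\R^k$.
\end{enumerate}
Then every subset of $\N$ of positive upper density contains $\{a,a+[f_1(n)],\dots,a+[f_k(n)]\}$ for some $a,n\in\N$.
\end{Maintheorem}

This unifies Szemer\'edi's theorem \cite{Sz} with the one-dimensional cases of its extensions to polynomials \cite{BL,BLL} and to non-polynomial functions of different growth \cite{Fr10,Fr15}.

\subsection{Ergodic results}

Slowly growing functions require weighted averages. Given a function $W$ tending to $+\infty$, put $w(n)=W(n+1)-W(n)$. The weight is matched to $f_1,\dots,f_k$ by the following condition.

\medskip
\noindent\textbf{Property (P).} If $f$ is in the real span of $\{f_i^{(j)}:1\le i\le k,\ j\ge0\}$ and $p\in\R[t]$, then either $f-p$ is bounded or $f-p\succ\log W$.

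\begin{Maintheorem}[{\cite[Theorem B]{BMR}}]\label{thmB}
Let $f_1,\dots,f_k,W$ lie in a Hardy field $\Hardy$. Suppose that the $f_i$ have polynomial growth, $W\to+\infty$, $W\ll t$, and \textup{(P)} holds. Let $(X,\mu,T)$ be an invertible probability preserving system.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $h_1,\dots,h_k\in L^\infty(\mu)$, the averages
\[
\frac1{W(N)}\sum_{n=1}^N w(n)\,T^{[f_1(n)]}h_1\cdots T^{[f_k(n)]}h_k
\]
converge in $L^2(\mu)$.
\item Under condition~\ref{c1} their limit is $h_1^*\cdots h_k^*$, where $h^*$ is the projection of $h$ to the $T$-invariant functions. Consequently, for every measurable $A$,
\begin{equation}\label{eq:rec}
\lim_{N\to\infty}\frac1{W(N)}\sum_{n=1}^N w(n)\,\mu\big(A\cap T^{-[f_1(n)]}A\cap\dots\cap T^{-[f_k(n)]}A\big)
\end{equation}
is at least $\mu(A)^{k+1}$.
\item Under condition~\ref{c2} the limit \eqref{eq:rec} is positive whenever $\mu(A)>0$.
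\end{enumerate}
\end{Maintheorem}

\subsection{Earlier proofs and the new argument}

The proof in \cite{BMR} reduces Theorem~\ref{thmB} to nilsystems. It then applies two of the main theorems of Richter's companion paper \cite{Ri}, which are proved by a van der Corput induction on nilmanifolds. It also uses a weighted form of Boshernitzan's equidistribution theorem and a result on polynomial orbits from \cite{BLL}.

Later work weakened the hypotheses. For $W(t)=t$, Tsinas \cite{Ts1} proved a version of part~(ii) with no assumption on the derivatives. In \cite{Ts2} he obtained convergence for a class of non-polynomial functions from the quantitative equidistribution theorem of Green and Tao. Bergelson and Reilly \cite{BR} recently extended all of Theorem~\ref{thmB} to a larger class of weights, building on the nilsystem arguments of \cite{Ri,BMR}. We do not reprove these extensions.

We replace all the equidistribution theory by a direct proof of the following statement, which is a form of \cite[Theorem E]{Ri} for connected groups.

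\begin{Maintheorem}\label{thmC}
Let $\vf$ and $W$ be as in Theorem~\ref{thmB}. There are a subspace $V\subset\R^k$ and a polynomial map $p\colon\R\to\R^k$ such that
\begin{equation}\label{eq:Vp}
\xi\cdot\vf(t)-\xi\cdot p(t)\to0\qquad\text{for all }\xi\perp V,
\end{equation}
and the following holds. Let $G$ be a connected, simply connected nilpotent Lie group, $\Gamma$ a discrete cocompact subgroup, $y\in G/\Gamma$, and $\phi\colon\R^k\to G$ a continuous homomorphism. Then there are a closed connected subgroup $H\supset\phi(V)$ and $Q\in\N$ such that the orbits $Y_n=H\phi(p(n))y$, $n\in\Z$, are closed, $Y_{n+Q}=Y_n$, and
\[
\frac1{W(N)}\sum_{n=1}^N w(n)\,\delta_{\phi(\vf(n))y}\longrightarrow\frac1Q\sum_{j=1}^{Q}\mu_{Y_j}
\]
weakly, where $\mu_{Y_j}$ is the $H$-invariant probability measure on $Y_j$.
\end{Maintheorem}

The proof uses no exponential sums and no van der Corput inequality. It does not separate the functions by growth rate, and the period $Q$ appears only at the end, as a number of connected components. Apart from textbook material, the whole paper relies on the Host--Kra structure theorem, the basic facts on nilmanifolds and Hardy fields listed in Section~\ref{sec:prelim}, and Furstenberg's correspondence principle.

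Several ideas are borrowed. Obtaining invariance of a limit measure by reparametrizing a curve is Shah's method \cite{Sh}; see \cite{BSX} for o-minimal curves. Kra, Shah and Sun \cite[Section 3]{KSS} apply it to dilated curves on nilmanifolds, with an argument closely related to Proposition~\ref{prop:rigid} below. Our proof of that proposition combines Furstenberg's averaging over fibers \cite{Fu} with the Mautner phenomenon. Turning polynomial orbits into linear ones on a larger nilmanifold goes back to Furstenberg and to Leibman \cite{Le}, and we use the form in \cite[Appendix C]{GTZ}. On tori, the unipotent dynamics of Hardy field sequences was described by Frantzikinakis \cite{Fr22}. Our contribution is to combine these ideas so that they apply to discrete Hardy field sequences on all nilmanifolds.

\subsection{An illustrative example}

Take $f(t)=t^{3/2}$ and $W(t)=t$, and let $\nu$ be a limit of the empirical measures of $(f(n),f'(n))$ in $\T^2$. By Taylor's formula, the substitution $n\mapsto n+1$ asymptotically applies the map $(x,y)\mapsto(x+y,y)$, so this map preserves $\nu$. This says nothing about the second marginal. There we use the substitution that increases $f'$ by a given constant. It also preserves averages asymptotically, so the second marginal is Lebesgue measure. Almost every $y$ is then irrational, and hence $\nu$ is Lebesgue measure.

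The same two substitutions suffice in general: the second is available in every quotient in which the first gives no information.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects preliminaries, and Section~\ref{sec:A} derives Theorem~\ref{thmA} from Theorem~\ref{thmB}. Section~\ref{sec:char} treats characteristic factors. Section~\ref{sec:B} reduces Theorem~\ref{thmB} to the results of Section~\ref{sec:C}, where Theorem~\ref{thmC} is proved. Section~\ref{sec:C} depends only on Section~\ref{sec:prelim} and can be read directly after it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Preliminaries on nilmanifolds and nilsystems}

Throughout, $G$ is a connected, simply connected nilpotent Lie group, $\fg=\fg_1\supset\fg_2\supset\cdots$ is the lower central series of its Lie algebra, and $\Gamma$ is a discrete cocompact subgroup. The \emph{nilmanifold} $Y=G/\Gamma$ has a unique $G$-invariant probability measure, its \emph{Haar measure} $\mu_Y$. Any point of $Y$ can be made the base point by replacing $\Gamma$ with its stabilizer.

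Connected Lie subgroups $H\subset G$ are closed and simply connected. A closed orbit of such a subgroup is again a nilmanifold, called a \emph{sub-nilmanifold}. We call $H$ \emph{rational} if it is connected and $H\Gamma$ is closed. We use the following parts of Mal'cev's theory; see \cite[Chapter II]{Ra} and \cite[Chapter 5]{CG}.

\smallskip
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} A discrete subgroup of $G$ is cocompact if and only if its logarithms span $\fg$. A connected Lie subgroup $H$ is rational if and only if $\log(H\cap\Gamma)$ spans its Lie algebra. In particular, there are countably many rational subgroups.
\item\label{N2} The center of $G$ and the groups $\exp\fg_i$ are rational. If $L$ is rational and normal, then $G/L\Gamma$ is a nilmanifold of the group $G/L$, and images and preimages of rational subgroups under $G\to G/L$ are rational.
\item\label{N3} If $Hy$ is a sub-nilmanifold and $H\ne G$, then $H[G,G]$ is a proper rational subgroup. Hence there is a continuous homomorphism $\chi\colon G\to\R$ with $\chi(H)=0$ and $\chi(\Gamma)=\Z$. It induces a map $Y\to\T$ that is constant on $H$-orbits.
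\end{enumerate}
\smallskip

A \emph{nilflow} is the action of a one-parameter subgroup $(b^t)$ on $(Y,\mu_Y)$. A \emph{nilsystem} is defined in the same way by a single translation, except that any nilpotent Lie group is allowed. The two settings are linked by a standard embedding \cite[\S1.11]{Le}.

\smallskip
\begin{enumerate}[label=(N\arabic*),start=4]
\item\label{N4} Every ergodic nilsystem is topologically conjugate to the restriction, to a closed invariant set, of a translation on some $G/\Gamma$ with $G$ connected and simply connected.
\end{enumerate}
\smallskip

For an ergodic system $(X,\mu,T)$ and real $h\in L^\infty(\mu)$, the \emph{uniformity seminorms} are given by
\begin{equation}\label{eq:hk}
\hk{h}_1=\Big|\int h\dd\mu\Big|,\qquad
\hk{h}_{r+1}^{2^{r+1}}=\lim_{M\to\infty}\frac1M\sum_{m=1}^M\hk{h\cdot T^mh}_r^{2^r}.
\end{equation}

\begin{Theorem}[Host--Kra \cite{HK}]\label{thm:HK}
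An ergodic system has factors $\cZ_0\subset\cZ_1\subset\cdots$ such that $\hk h_{r+1}=0$ if and only if $\E(h\mid\cZ_r)=0$. Each $\cZ_r$ is generated by an increasing sequence of \emph{nilfactors}, that is, factors isomorphic to nilsystems.
\end{Theorem}

We write $\cZ=\bigvee_r\cZ_r$.

\subsection{Preliminaries on Hardy fields}

Members of a Hardy field are eventually monotone and of constant sign. Their quotients therefore have limits in $[-\infty,\infty]$, so that L'H\^opital's rule can be used in both directions. The real constants and the function $t$ can be adjoined to any Hardy field (see \cite{Bo}), and we assume that $\Hardy$ contains them.

Fix $D\in\N$ with $f_i\ll t^D$ for all $i$, and let
\[
\F=\operatorname{span}_\R\big(\{f_i^{(j)}:1\le i\le k,\ j\ge0\}\cup\{1,t,\dots,t^D\}\big).
\]
Property (P) says exactly that every unbounded $g\in\F$ satisfies $g\succ\log W$. It is therefore inherited by every tuple from $\F$.

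Let $\deg f$ be the least integer $d\ge0$ with $f\ll t^d$. If $f\in\F$ is bounded, then $f$ converges and $f'\to0$. Otherwise $\deg f'=\deg f-1$. Thus $f^{(D+1)}\to0$, and uniformly for bounded $m$,
\begin{equation}\label{eq:taylor}
f(t+m)=\sum_{j=0}^D\frac{f^{(j)}(t)}{j!}\,m^j+o(1)\qquad(f\in\F).
\end{equation}

We average in continuous time. For a large integer $t_0$ and a bounded measurable function $u$, put
\[
\Av_N u=\frac1{W(N)}\int_{t_0}^N u(t)\dd W(t).
\]
Increasing $t_0$ changes this by $o(1)$. Under $\Av_N$, the letter $n$ always means $\lfloor t\rfloor$. Since $w$ is bounded, $\Av_N u(n)=W(N)^{-1}\sum_{n\le N}w(n)u(n)+o(1)$.

Each $g\in\F$ tending to $+\infty$ defines \emph{time changes}
\[
\tau_s(t)=g^{-1}\big(g(t)+s\big),\qquad s\ge0,
\]
which satisfy $\tau_s\circ\tau_{s'}=\tau_{s+s'}$. For $g(t)=t$ they are the ordinary shifts. Property (P) enters our proof only through the next lemma.

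\begin{Lemma}\label{lem:time}
Fix $g$ as above and $s\ge0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Av_N(u\circ\tau_s)-\Av_Nu\to0$, uniformly over measurable $u$ with values in the unit ball of a Hilbert space.
\item If $f\in\F$ and $f/g\to\alpha\in\R$, then $f(\tau_st)-f(t)\to\alpha s$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $t_0$ so large that $W'/g'$ is positive and monotone on $[t_0,\infty)$. In the variable $x=g(t)$, the map $\tau_s$ is translation by $s$, and $\Av_N$ is integration against the density $\rho_N$ that equals $W'(t)/(W(N)g'(t))$ on $[g(t_0),g(N)]$ and vanishes elsewhere. By monotonicity, $\|\rho_N(\cdot-s)-\rho_N\|_1\le2s\max\rho_N$, and the maximum is attained at an endpoint. It tends to $0$, because $W(N)\to\infty$ and $\lim W'/(Wg')=\lim(\log W)/g=0$. This proves (a). Part (b) follows from Cauchy's mean value theorem, since $f'/g'\to\alpha$.
\end{proof}

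\subsection{Preliminaries on intersective polynomials}

\begin{Lemma}\label{lem:ideal}
Let $I$ be the ideal of $\R[t]$ generated by jointly intersective polynomials $q_1,\dots,q_\ell$, and let $Q\in\N$. There is $j\in\Z$ such that every $P\in I$ that is constant modulo $1$ on $Q\Z+j$ is integer valued there. In particular, $I$ contains no non-zero constant.
\end{Lemma}

\begin{proof}
Let $n_m$ be a common root of the $q_i$ modulo $m!$, and choose $j$ so that $n_m\in Q\Z+j$ for infinitely many $m$. Let $I_\Q$ be the ideal generated by the $q_i$ in $\Q[t]$. Each element of $I_\Q$ takes an integer value at $n_m$ for all large $m$. Thus $1/2\notin I_\Q$, so $I_\Q$ contains no non-zero constant.

Write $P=P_0+\sum_{i\ge1}\theta_iP_i$ with all $P_i\in I_\Q$ and $1,\theta_1,\theta_2,\dots$ linearly independent over $\Q$. If $P$ is constant modulo $1$ on $Q\Z+j$, then $P-P(j)\in\Q[t]$ by interpolation. So each $P_i$ with $i\ge1$ is constant, hence zero. Therefore $P\in I_\Q$, and $P$ takes an integer value on $Q\Z+j$.
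\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{sec:A}

\begin{proof}[Proof of Theorem~\ref{thmA} assuming Theorem~\ref{thmB}]
Modulo bounded functions, $\F$ is finite dimensional, and unbounded functions of pairwise different growth are linearly independent. So $\F$ has an unbounded element $W$ of slowest growth, which we take to be positive. Then $W\ll t$, and (P) holds because $W\succ\log W$.

Let $E\subset\N$ have upper density $\overline{\mathrm d}(E)>0$. Furstenberg's correspondence principle (see \cite{Be1}) gives an invertible system and a set $A$ with $\mu(A)=\overline{\mathrm d}(E)$ such that $\overline{\mathrm d}\big(\bigcap_i(E-n_i)\big)\ge\mu\big(\bigcap_iT^{-n_i}A\big)$ for all integers $n_0,\dots,n_k$. Under either condition the limit \eqref{eq:rec} is positive, so $E\cap\bigcap_i(E-[f_i(n)])\neq\emptyset$ for some $n$.
\end{proof}

\section{Characteristic factors}\label{sec:char}

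In this section $(X,\mu,T)$ is ergodic, and all functions on $X$ are real and bounded by $1$.

\begin{Theorem}\label{thm:char}
Let $g_1,\dots,g_k\in\F$, and suppose that $g_j$ and all $g_j-g_i$ with $i\ne j$ are unbounded. If $\E(h_j\mid\cZ)=0$, then $\Av_N c(n)\prod_{i}T^{[g_i(n)]}h_i\to0$ in $L^2$ for every $c\colon\N\to[-1,1]$.
\end{Theorem}

We keep the two-stage scheme of \cite[Section 4]{BMR}, which is based on Bergelson's PET induction \cite{Be2}; compare \cite{Fr10,Fr15}. Lemma~\ref{lem:time} lets one inequality serve both stages.

For a tuple $\va=(a_0,\dots,a_r)$ of integer-valued step functions of $t$, put
\[
\Lambda(\va;h)=\limsup_{N\to\infty}\ \sup_{h_1,\dots,h_r}\ \Av_N\Big|\int\prod_{i=0}^rT^{a_i(t)}h_i\dd\mu\Big|,\qquad\text{where }h_0=h.
\]
For a tuple $\vg=(g_0,\dots,g_r)$ from $\F$, let $\Lambda(\vg;h)$ be this quantity for $a_i(t)=[g_i(\lfloor t\rfloor)]$. Call $\vg$ a \emph{family} if $g_i-g_0$ is unbounded for all $i\ge1$. We will show that
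\begin{equation}\label{eq:goal}
\Lambda(\vg;h)=0\qquad\text{whenever $\vg$ is a family and }\E(h\mid\cZ)=0.
\end{equation}
This implies Theorem~\ref{thm:char}. Indeed, the average $A_N$ in that theorem satisfies $\|A_N\|_2^2\le\Av_N|\int A_N\prod_iT^{[g_i(n)]}h_i\dd\mu|$, and we apply \eqref{eq:goal} to the family $(g_j,0,(g_i)_{i\ne j})$.

Bounded errors in the exponents are harmless. If $a_i'-a_0'$ and $a_i-a_0$ eventually differ by at most $R$ for all $i$, then
\begin{equation}\label{eq:errors}
\Lambda(\va';h)\le(2R+1)^r\Lambda(\va;h),
\end{equation}
because at each $t$ the integral for $\va'$ is one of the integrals for $\va$ with $h_i$ replaced by $T^{e_i}h_i$ for $i\ge1$, where $|e_i|\le R$. So, at the cost of a factor independent of $h$, we may subtract one element of $\F$ from all members of a family. Likewise, if two members have bounded difference, we may delete one of them and multiply the two corresponding functions.

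Now suppose that $r\ge1$ and $g_r=0$. For any time changes $\tau_s$ we have the van der Corput inequality
\begin{equation}\label{eq:vdc}
\Lambda(\vg;h)^2\le\limsup_{M\to\infty}\frac2M\sum_{m=1}^M\Lambda_m,
\end{equation}
where
\[
\Lambda_m=\limsup_{N\to\infty}\ \sup_{h_1,\dots,h_{r-1}}\Av_N\Big|\int\prod_{i=0}^{r-1}T^{a_i(t)}h_i\cdot T^{a_i(\tau_mt)}h_i\dd\mu\Big|.
\]
To see this, let $u(t)=\pm\prod_{i<r}T^{a_i(t)}h_i$, with the sign chosen so that $\langle u(t),h_r\rangle\ge0$. The average defining $\Lambda(\vg;h)$ is then at most $\|\Av_Nu\|_2$. By Cauchy--Schwarz and two applications of Lemma~\ref{lem:time}(a),
\[
\|\Av_Nu\|_2^2\le\Av_N\Big\|\frac1M\sum_{m=1}^Mu\circ\tau_m\Big\|_2^2+o(1)
\le\frac1M+\frac2M\sum_{m=1}^M\Av_N|\langle u,u\circ\tau_m\rangle|+o(1),
\]
uniformly in the $h_i$. This gives \eqref{eq:vdc}.

\subsection{The case of at most linear growth}

\begin{Lemma}\label{lem:linear}
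If all members of the family $\vg=(g_0,\dots,g_r)$ have degree at most $1$, then $\Lambda(\vg;h)\le C\hk h_{r+1}$, with $C$ independent of $h$.
\end{Lemma}

\begin{proof}
We induct on $r$. For $r=0$ we have $\Lambda(\vg;h)=\hk h_1$. Let $r\ge1$. After subtracting a member $g_i$ for which $g_i-g_0$ grows fastest, and reordering, we may assume that $g_r=0$ and that $g_i\ll g_0$ for all $i$. Use the time changes of $g=|g_0|$, and put $\alpha_i=\lim g_i/g$, so that $\alpha_0=\pm1$.

The $g_i'$ are bounded, so $a_i=g_i+O(1)$. By Lemma~\ref{lem:time}(b) there is $R$, independent of $m$, such that $|a_i(\tau_mt)-a_i(t)-[\alpha_im]|\le R$ for all $t$ large in terms of $m$. The integral in $\Lambda_m$ is then one of
\[
\int\prod_{i=0}^{r-1}T^{a_i(t)}\big(h_i\cdot T^{[\alpha_im]+e_i}h_i\big)\dd\mu,\qquad|e_i|\le R.
\]
Since $\hk{h\cdot T^{-m}h}_r=\hk{h\cdot T^mh}_r$, the induction hypothesis for $(g_0,\dots,g_{r-1})$ gives $\Lambda_m\le C\sum_{|e|\le R}\hk{h\cdot T^{m+e}h}_r$, with $C$ independent of $m$ and $h$. Now \eqref{eq:vdc}, H\"older's inequality and \eqref{eq:hk} yield $\Lambda(\vg;h)^2\le C'\hk h_{r+1}^2$.
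\end{proof}

\subsection{The general case}

\begin{proof}[Proof of \eqref{eq:goal}]
The case $r=0$ is trivial. By subtracting and deleting members as above, we may assume that $\vg$ is \emph{reduced}: $g_r=0$, and $1\le\deg g_i\le\deg g_0$ for $i<r$. Call unbounded $f,g\in\F$ \emph{equivalent} if $\deg(f-g)<\deg f$. The \emph{type} of a tuple is $(\kappa_D,\dots,\kappa_1)$, where $\kappa_d$ is the number of classes of degree $d$ among its members. We induct on the type, ordered lexicographically.

If $\deg g_0=1$, apply Lemma~\ref{lem:linear}. Otherwise use \eqref{eq:vdc} with $\tau_m(t)=t+m$. By \eqref{eq:taylor}, for $i<r$ we have $g_i(t+m)=g_{i,m}(t)+o(1)$ with $g_{i,m}\in\F$ equivalent to $g_i$. So
\[
\vg_m=(g_0,\dots,g_{r-1},g_{0,m},\dots,g_{r-1,m})
\]
has the same type as $\vg$, and $\Lambda_m\le C\Lambda(\vg_m;h)$ by \eqref{eq:errors}. If $g_{i,m}-g_0$ were bounded for two values $m_1\ne m_2$ of $m$, then $g_0(t-m_1)-g_0(t-m_2)$ would be bounded, although $|g_0'|\to\infty$. Hence $\vg_m$ is a family for all large $m$, and it suffices to show $\Lambda(\vg_m;h)=0$ for these $m$.

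If some members of $\vg_m$ are not equivalent to $g_0$, let $g^*$ be one of least degree among them. Otherwise let $g^*$ be a member maximizing $\deg(g^*-g_0)$. In both cases $d=\deg g^*$ is the least degree in $\vg_m$, and $g_0-g^*$ has the largest degree in $\vg_m-g^*$. Subtracting $g^*$ preserves $\kappa_{d'}$ for $d'>d$ and lowers $\kappa_d$ by one. After deleting the bounded members other than $g^*-g^*$, and placing this member last, we have a reduced family of smaller type. The induction hypothesis finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thmB}}\label{sec:B}

We work with flows, where no rounding is needed. For a measure preserving flow $(S^t)$ and a tuple $\vf$ from $\F$, write
\[
\cA_N(h_1,\dots,h_k)=\Av_N\prod_{i=1}^kS^{f_i(n)}h_i.
\]
Call the flow \emph{good} if the following hold for every tuple $\vf$ from $\F$.
\begin{enumerate}[label=(\roman*)]
\item $\cA_N(h_1,\dots,h_k)$ converges in $L^2$ for all bounded $h_i$.
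\item Under \ref{c1}, the limit is $\prod_i\int h_i$.
\item Under \ref{c2}, $\lim_N\int_A\cA_N(1_A,\dots,1_A)>0$ for every $A$ of positive measure.
\end{enumerate}
By H\"older's inequality, $\|\cA_N(h_1,\dots,h_k)\|_2\le\prod_i\|h_i\|_{2k}$. So (i) and (ii) need only be checked on functions whose span is dense in $L^{2k}$.

The \emph{suspension} of $(X,\mu,T)$ is the space $\tilde X=X\times[-\frac12,\frac12)$, with the product measure $\tilde\mu$ and the flow
\[
S^t(x,s)=\big(T^{[s+t]}x,\ s+t-[s+t]\big).
\]
Its use for handling integer parts is standard; see, for instance, \cite{Ko}.

\subsection{Removing the rounding function}

\begin{Theorem}\label{thm:susp}
The suspension of an ergodic system is good.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thmB} assuming Theorems~\ref{thm:susp} and~\ref{thmC}]
By the ergodic decomposition, applied to the factor generated by the given functions and sets, we may assume that $T$ is ergodic. The lower bound in (ii) follows from the formula for the limit, since $\int1_A\,(1_A^*)^k\dd\mu=\int(1_A^*)^{k+1}\dd\mu\ge\mu(A)^{k+1}$.

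For (i) and (ii), we first arrange that for each $i$,
\begin{equation}\label{eq:noatom}
\lim_{\delta\to0}\ \limsup_{N\to\infty}\ \Av_N1_{\{\operatorname{dist}(f_i(n),\,\Z+1/2)\le\delta\}}=0.
\end{equation}
Apply Theorem~\ref{thmC} to $f_i$ alone, with $G/\Gamma=\R/\Z$ and $\phi$ the identity. If $H=\R$, then \eqref{eq:noatom} holds. Otherwise $V=0$, so $f_i=p+o(1)$ with $p(n)$ periodic modulo $1$. In that case add to $f_i$ a small constant, positive if $f_i\ge p$ eventually and negative if $f_i<p$ eventually. This achieves \eqref{eq:noatom}, does not change $[f_i(n)]$ for large $n$, and does not affect condition~\ref{c1}.

Put $A_N(s)=\Av_N\prod_iT^{[f_i(n)+s]}h_i\in L^2(\mu)$. If the $h_i$ are viewed as functions on $\tilde X$, then $\cA_N(h_1,\dots,h_k)(x,s)=A_N(s)(x)$. By Theorem~\ref{thm:susp}, for each $\delta\in(0,\frac12)$ the functions $\frac1\delta\int_0^\delta A_N(s)\dd s$ converge in $L^2(\mu)$, and under \ref{c1} their limit is $\prod_i\int h_i\dd\mu$. By \eqref{eq:noatom},
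\[
\lim_{\delta\to0}\ \limsup_{N\to\infty}\ \sup_{0\le s\le\delta}\|A_N(s)-A_N(0)\|_2=0.
\]
So $A_N(0)$ is a Cauchy sequence, with the required limit under \ref{c1}.

For (iii), return to the original $f_i$ and put $\tilde A=A\times(-\frac14,\frac14)$. If $(x,s)$ and $S^t(x,s)$ both lie in $\tilde A$, then $|t-[s+t]|<\frac12$, so $[s+t]=[t]$. Hence
\[
\mu\Big(A\cap\bigcap_iT^{-[f_i(n)]}A\Big)\ge\tilde\mu\Big(\tilde A\cap\bigcap_iS^{-f_i(n)}\tilde A\Big),
\]
and Theorem~\ref{thm:susp} applies.
\end{proof}

\subsection{Reducing to nilflows}

\begin{Theorem}\label{thm:nil}
Every ergodic nilflow is good.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:susp} assuming Theorem~\ref{thm:nil}]
If $f_i\to c\in\R$, then $S^{f_i(n)}h_i\to S^ch_i$ in $L^2$, and this factor can be taken out of the average. If $f_j-f_i\to c\in\R$ with $i\neq j$, the two factors can be replaced by $S^{f_i(n)}(h_i\cdot S^ch_j)$. Neither case occurs under \ref{c1}. Under \ref{c2} we have $c=0$ by Lemma~\ref{lem:ideal}, and \ref{c2} passes to subtuples. So we may assume that the $f_i$ and their pairwise differences are unbounded.

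Each factor $\cN$ of $X$ gives a factor $\tilde\cN=\cN\otimes\mathrm{Borel}$ of the flow. We claim that
\begin{equation}\label{eq:proj}
\cA_N(h_1,\dots,h_k)-\cA_N\big(\E(h_1\mid\tilde\cZ),\dots,\E(h_k\mid\tilde\cZ)\big)\to0\quad\text{in }L^2(\tilde\mu).
\end{equation}
By density we may take each $h_i$ to be a bounded real function of $x$ times a bounded real function of $s$. For fixed $s$, the functions of $s$ contribute a bounded weight $c(n)$. So the difference tends to $0$ in $L^2(\mu)$, by telescoping and Theorem~\ref{thm:char} with $g_i=f_i+s$. Bounded convergence in $s$ gives \eqref{eq:proj}.

If $\cN$ is a nilfactor, then $\tilde\cN$ is an ergodic nilflow (Corollary~\ref{cor:susp} below), and so it is good. By Theorem~\ref{thm:HK}, finitely many bounded $\tilde\cZ$-measurable functions can be approximated in $L^{2k}$ by their conditional expectations on a single such $\tilde\cN$. With \eqref{eq:proj}, this proves (i) and (ii).

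For (iii) we use an argument of Furstenberg and Katznelson \cite{FK}. Choose $\varepsilon>0$ and $B\in\tilde\cZ$ of positive measure with $\E(1_A\mid\tilde\cZ)\ge\varepsilon1_B$. By \eqref{eq:proj} it suffices to prove (iii) for $B$. For a suitable nilfactor $\cN$, the set $B'=\{\E(1_B\mid\tilde\cN)\ge1-\frac1{2(k+1)}\}$ has positive measure. For any $t_0,\dots,t_k\in\R$, the conditional probability of $\bigcap_iS^{-t_i}B$ given $\tilde\cN$ is at least $\frac12$ on $\bigcap_iS^{-t_i}B'$. Hence $\tilde\mu(\bigcap_iS^{-t_i}B)\ge\frac12\tilde\mu(\bigcap_iS^{-t_i}B')$, and (iii) for $B'$ gives (iii) for $B$.
\end{proof}

\subsection{Reducing to uniform distribution}

Recurrence in nilflows needs two lemmas. They are variants of Proposition~4.3 and Lemma~2.2 in the arXiv version of \cite{BLL}, and we include short proofs.

\begin{Lemma}\label{lem:base}
Let $I,Q,j$ be as in Lemma~\ref{lem:ideal}, and let $\psi\colon\R\to G$ be such that the coordinates of $\log\psi$ lie in $I$. Let $y\in G/\Gamma$. If a sub-nilmanifold $Z$ contains $\psi(n)y$ for all $n\in Q\Z+j$, then it contains $y$.
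\end{Lemma}

\begin{proof}
Take $y$ as base point and induct on $\dim G$. If $Z=G/\Gamma$, there is nothing to prove. Otherwise let $\chi$ be given by \ref{N3}, and put $G'=\ker\chi$. The polynomial $P=\chi\circ\psi\in I$ is constant modulo $1$ on $Q\Z+j$, hence integer valued there. So $\chi$ vanishes modulo $1$ on $Z$, which means that $Z$ lies in the nilmanifold $G'y$.

Choose $\gamma\in\Gamma$ with $\chi(\gamma)=1$. The map $\psi_1(t)=\psi(t)\gamma^{-P(t)}$ takes values in $G'$, and $\psi_1(n)y=\psi(n)y$ on $Q\Z+j$. By the Baker--Campbell--Hausdorff formula, the coordinates of $\log\psi_1$ lie in $I$. The induction hypothesis applies to $G'$ and $\psi_1$.
\end{proof}

\begin{Lemma}\label{lem:steinhaus}
Let $A\subset X=G/\Gamma$ be a Borel set. For almost every $x\in A$, every sub-nilmanifold $Z\subset X^k$ through $(x,\dots,x)$ satisfies $\mu_Z(A^k)>0$.
\end{Lemma}

\begin{proof}
If $x=c\Gamma$, then $Z=(c,\dots,c)H\Gamma^k$ for a rational subgroup $H\subset G^k$. Moreover, $\mu_Z(A^k)=0$ if and only if the set $\{(a_1,\dots,a_k)\in H: ca_i\Gamma\in A\text{ for all }i\}$ is Haar null in $H$. By \ref{N1} it suffices to fix $H$ and show that the set $B$ of all $c\in G$ with this property and with $c\Gamma\in A$ is null.

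Suppose it is not. By continuity of translations in $L^1(G)$, as in Steinhaus's theorem, $B\cap Ba_1^{-1}\cap\dots\cap Ba_k^{-1}$ has positive measure whenever the $a_i$ are near the identity. By Fubini's theorem, some $c\in B$ satisfies $ca_1,\dots,ca_k\in B$ for a non-null set of $(a_1,\dots,a_k)\in H$. This contradicts $c\in B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil} assuming Theorem~\ref{thmC}]
Let the flow be $(b^t)$ on $X=G/\Gamma$, and write $\mu=\mu_X$. For $x\in X$, apply Theorem~\ref{thmC} to $X^k$, with $y=(x,\dots,x)$ and $\phi(t_1,\dots,t_k)=(b^{t_1},\dots,b^{t_k})$. Call the limit measure $\nu_x$. For continuous $h_i$,
\begin{equation}\label{eq:pointwise}
\cA_N(h_1,\dots,h_k)(x)\to\int h_1\otimes\dots\otimes h_k\dd\nu_x\qquad\text{for every }x.
\end{equation}
Bounded convergence gives (i).

For (ii) it suffices to show that $H=G^k$, for then $\nu_x=\mu^k$. Otherwise \ref{N3} gives a homomorphism $\chi(a_1,\dots,a_k)=\sum_i\chi_i(a_i)$ with $\chi(H)=0$ and $\chi(\Gamma^k)=\Z$. Put $\xi=(\chi_1(b),\dots,\chi_k(b))$, so that $\chi(\phi(v))=\xi\cdot v$. Some $e^{2\pi\mathrm i\chi_i}$ is a non-constant function on $X$, so $\xi\ne0$ by ergodicity. Since $\phi(V)\subset H$, we have $\xi\perp V$. Since $Y_{n+Q}=Y_n$, the polynomial $\xi\cdot p-\xi\cdot p(0)$ is integer valued on $Q\Z$, and so has rational coefficients. By \eqref{eq:Vp}, a non-zero multiple of $\xi\cdot\vf$ stays at bounded distance from an element of $\Z[t]$. This contradicts \ref{c1}.

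For (iii), let $I$ be the ideal generated by $q_1,\dots,q_\ell$, and let $p_0$ be the orthogonal projection of $p$ to $V^\perp$. By \eqref{eq:Vp} and \ref{c2}, the coordinates of $p_0$ lie in $I$. Also $\phi(p_0(n))y\in Y_n$, because $\phi(V)\subset H$. Lemma~\ref{lem:base} shows that $y\in Y_j$ for some $j$. Lemma~\ref{lem:steinhaus} then gives $\nu_x(A^k)>0$ for almost every $x\in A$.

Finally, let $\lambda=\int\delta_x\times\nu_x\dd\mu(x)$. By \eqref{eq:pointwise},
\[
\int h_0\cdot\cA_N(h_1,\dots,h_k)\dd\mu\to\int h_0\otimes\dots\otimes h_k\dd\lambda
\]
for continuous $h_i$. In particular all marginals of $\lambda$ equal $\mu$, so by H\"older's inequality the convergence extends to bounded Borel functions. For $h_0=\dots=h_k=1_A$ the limit is $\int_A\nu_x(A^k)\dd\mu(x)>0$.
\end{proof}

\section{Proof of Theorem~\ref{thmC}}\label{sec:C}

\subsection{Recognizing the Haar measure}

\begin{Proposition}\label{prop:rigid}
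Let $\nu$ be a Borel probability measure on $Y=G/\Gamma$. Suppose that for every rational normal subgroup $L\ne G$, the image of $\nu$ in $G/L\Gamma$ is invariant under some non-trivial one-parameter subgroup of $G/L$. Then $\nu=\mu_Y$.
\end{Proposition}

\begin{proof}
We induct on $\dim G$, and may assume that $G$ is non-trivial. The hypothesis passes to quotients, so the image of $\nu$ in $G/L\Gamma$ is the Haar measure for every non-trivial rational normal $L$. If $L$ is also central, then the torus $K_L=L/(L\cap\Gamma)$ acts on $Y$ with quotient $G/L\Gamma$, and therefore
\begin{equation}\label{eq:fiber}
\int_{K_L}z_*\nu\dd z=\mu_Y.
\end{equation}
Let $C$ be the center of $G$. It suffices to find a non-trivial one-parameter subgroup of $C$ that preserves $\nu$. Its closure in $K_C$ is then a subtorus $K_L$ that preserves $\nu$, and \eqref{eq:fiber} reads $\nu=\mu_Y$.

By the hypothesis for trivial $L$, there is a non-zero $v\in\fg$ such that $\exp(\R v)$ preserves $\nu$. Choose such a $v$ in $\fg_i$ with $i$ as large as possible, and suppose that it is not central. Since $\operatorname{ad}v$ is nilpotent, there is $v'\in\fg$ with $v''=[v,v']\ne0$ and $[v,v'']=0$. Fix $s\in\R$, and put $a=\exp v$, $c_j=\exp(sv'/j)$ and $b=\exp(sv'')$. Then
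\[
c_j\to1_G\qquad\text{and}\qquad a^jc_ja^{-j}=\exp(sv'/j+sv'')\to b.
\]
Let $\nu_B$ be the average of $z_*\nu$ over an open neighborhood $B$ of the identity in $K_C$. It is $a$-invariant, and by \eqref{eq:fiber} it has a bounded density $F$ with respect to $\mu_Y$. Since $F\circ a=F$, in $L^2(\mu_Y)$ we have
\[
\|F\circ b-F\|=\lim_j\|F\circ(a^jc_ja^{-j})-F\|=\lim_j\|F\circ c_j-F\|=0.
\]
So $b$ preserves $\nu_B$. Shrinking $B$, we see that $b$ preserves $\nu$. Thus $\exp(\R v'')$ preserves $\nu$, although $0\neq v''\in\fg_{i+1}$. This contradiction shows that $v$ is central.
\end{proof}

The proposition also gives the following well-known fact, which was used in Section~\ref{sec:B}.

\begin{Corollary}\label{cor:susp}
The suspension of an ergodic nilsystem is isomorphic to an ergodic nilflow.
\end{Corollary}

\begin{proof}
By \ref{N4}, we may assume that $X\subset G/\Gamma$ and that $T$ is translation by $a\in G$. The injection $\iota(x,s)=(a^sx,s)$ of $\tilde X$ into $G/\Gamma\times\T$ carries $S^t$ to translation by $b^t=(a^t,t)$. Take $x\in X$ with dense orbit, and put $y=(x,0)$. Let $H\supset b^\R$ be a connected Lie subgroup of least dimension for which $Hy$ is closed. Then $\iota(\tilde X)\subset Hy$. With $y$ as base point, no proper rational subgroup of $H$ contains $b^\R$. By Proposition~\ref{prop:rigid}, the ergodic $b^\R$-invariant measure $\iota_*\tilde\mu$ is the Haar measure of $Hy$.
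\end{proof}

\subsection{Taylor polynomials}

Let $\cP$ be the space of polynomial maps $\R\to\R^k$ of degree at most $D$, with the shifts $(\sigma^sP)(m)=P(m+s)$. Let $J(t)\in\cP$ be the Taylor polynomial $m\mapsto\sum_{j\le D}\vf^{(j)}(t)m^j/j!$. Evaluating at $m=0,\dots,D$ and using \eqref{eq:taylor}, we see that for each $s\in\R$,
\begin{equation}\label{eq:jet}
J(t+s)=\sigma^sJ(t)+o(1).
\end{equation}

\begin{Lemma}\label{lem:split}
There are $p\in\cP$, a subspace $U\subset\cP$, and a $U$-valued function $u$ with coordinates in $\F$, such that
\begin{equation}\label{eq:split}
J(t)=\sigma^tp+u(t)+o(1)
\end{equation}
and $\eta\circ u$ is unbounded for every non-zero linear functional $\eta$ on $U$.
\end{Lemma}

\begin{proof}
Consider the functionals $\eta\in\cP^*$ for which $\eta(J(t))$ is a polynomial in $t$ plus $o(1)$. They form a subspace, which is shift invariant by \eqref{eq:jet}. Let $U\subset\cP$ be its annihilator. In $\cP/U$ we then have $J(t)=\bar p(t)+o(1)$ for a polynomial map $\bar p$. By \eqref{eq:jet}, the polynomial $t\mapsto\bar p(t+s)-\sigma^s\bar p(t)$ tends to $0$, so it vanishes. Hence $\bar p(s)=\sigma^s\bar p(0)$.

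Let $p\in\cP$ be a lift of $\bar p(0)$, and let $u(t)$ be the image of $J(t)-\sigma^tp$ under a linear projection onto $U$. Then \eqref{eq:split} holds. If $\eta\in\cP^*$ and $\eta\circ u$ is bounded, then $\eta\circ u$ converges. So $\eta(J(t))$ is a polynomial plus $o(1)$, and $\eta$ vanishes on $U$.
\end{proof}

We prove Theorem~\ref{thmC} with this $p$ and with $V=\{P(0):P\in U\}$. Evaluating \eqref{eq:split} at $m=0$ gives \eqref{eq:Vp}.

\subsection{A curve in a larger nilmanifold}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Take $y$ as the base point of $Y=G/\Gamma$.

\smallskip
\emph{Step 1: the larger nilmanifold.} Let $\tilde\fg$ be the span of the maps $m\mapsto m^jv$ with $v\in\fg_i$, $i\ge1$ and $0\le j\le iD$. Under the pointwise bracket it is a finite-dimensional nilpotent Lie algebra, and $\mathrm d/\mathrm dm$ is a nilpotent derivation of it. Its simply connected group $\tilde G=\exp\tilde\fg$ consists of maps $\R\to G$, multiplied pointwise.

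The subgroup $\tilde\Gamma=\{P\in\tilde G:P(\Z)\subset\Gamma\}$ is discrete, because a polynomial of bounded degree is determined by finitely many values. It contains $\exp(m^jv)$ whenever $v\in\fg_i\cap\log\Gamma$ and $j\le iD$, so it is cocompact by \ref{N1} and \ref{N2}. Adjoin the shifts by setting
\[
\hat G=\tilde G\rtimes\sigma^\R,\qquad\hat\Gamma=\tilde\Gamma\rtimes\sigma^\Z,\qquad\text{where }\sigma^sP\sigma^{-s}=P(\cdot+s).
\]
Then $\hat G$ is connected, simply connected and nilpotent, and $\hat Y=\hat G/\hat\Gamma$ is a nilmanifold. Composition with $\phi$ is a homomorphism $\cP\to\tilde G$ that intertwines the shifts. We denote it by $\Phi$, and put
\[
\omega_0=\Phi(p)\hat\Gamma,\qquad\omega(t)=\Phi(u(t))\,\sigma^t\omega_0.
\]
Let $\hat H$ be a connected Lie subgroup of least dimension that contains $\Phi(U)$ and $\sigma^\R$ and for which $\Omega=\hat H\omega_0$ is closed. The curve $\omega(t)$ lies in the nilmanifold $\Omega$, whose base point we take to be $\omega_0$.

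\smallskip
\emph{Step 2: the curve is equidistributed in $\Omega$.} Let $\nu$ be a weak limit point of $\Av_N\delta_{\omega(t)}$, and let $L\ne\hat H$ be a rational normal subgroup of $\hat H$. We check the hypothesis of Proposition~\ref{prop:rigid}.

By \eqref{eq:jet} and \eqref{eq:split}, $u(t+s)-\sigma^su(t)\to0$. Hence
\[
\omega(t+s)=\Phi\big(u(t+s)-\sigma^su(t)\big)\,\sigma^s\omega(t)=\Phi(o(1))\,\sigma^s\omega(t),
\]
and Lemma~\ref{lem:time}(a) with $g(t)=t$ shows that $\sigma^\R$ preserves $\nu$. This settles the case $\sigma^\R\not\subset L$.

Suppose that $\sigma^\R\subset L$, and let bars denote images modulo $L$. By minimality of $\hat H$, we have $\Phi(U)\not\subset L$. So on $U$ we have $\bar\Phi=\exp\circ\,\theta$, where $\theta$ is a non-zero linear map onto an abelian subalgebra, and $\bar\omega(t)=\exp(\theta u(t))\,\bar\omega_0$. By Lemma~\ref{lem:split}, the coordinates of $\theta u$ lie in $\F$ and are not all bounded. Let $g$ be the absolute value of one that grows fastest. Then $\theta u/g$ tends to some non-zero $v\in\theta(U)$. For the time changes of $g$, Lemma~\ref{lem:time}(b) gives
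\[
\bar\omega(\tau_st)=\exp(sv+o(1))\,\bar\omega(t).
\]
By Lemma~\ref{lem:time}(a), $\exp(\R v)$ preserves $\bar\nu$.

Proposition~\ref{prop:rigid} now gives $\nu=\mu_\Omega$. Therefore $\Av_N\delta_{\omega(t)}\to\mu_\Omega$.

\smallskip
\emph{Step 3: returning to $Y$.} Let $\tilde Y=\tilde G\hat\Gamma/\hat\Gamma$, a copy of $\tilde G/\tilde\Gamma$ in $\hat Y$. Each point of $\hat Y$ is uniquely of the form $\sigma^sz$ with $0\le s<1$ and $z\in\tilde Y$. So we can define a map $\pi\colon\hat Y\to Y$, continuous off $\tilde Y$, by
\[
\pi(\sigma^sP\hat\Gamma)=P(0)y\qquad(0\le s<1,\ P\in\tilde G).
\]
Write $t=n+s$ with $n=\lfloor t\rfloor$. By \eqref{eq:split}, $\omega(t)=\Phi(J(t)+o(1))\,\sigma^s\hat\Gamma$. So by \eqref{eq:taylor},
\begin{equation}\label{eq:back}
\pi(\omega(t))=\phi\big(J(t)(-s)+o(1)\big)y=\phi\big(\vf(n)+o(1)\big)y.
\end{equation}

It remains to compute $\pi_*\mu_\Omega$. We have $\hat H=\tilde H\rtimes\sigma^\R$, where $\tilde H=\hat H\cap\tilde G$ is connected. The Lie group $\tilde H\sigma^\Z$ acts transitively on the compact set $\Omega\cap\tilde Y$. The orbits $\Omega_n=\tilde H\sigma^n\omega_0$ of its open subgroup $\tilde H$ are open in this set. They are therefore compact and finite in number, say $Q$, and $\sigma$ permutes them cyclically.

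Let $\rho$ be the average of their Haar measures. The measure $\int_0^1\sigma^s_*\rho\dd s$ is invariant under $\tilde H$ and $\sigma^\R$, so it equals $\mu_\Omega$. Thus $\mu_\Omega(\tilde Y)=0$ and $\pi_*\mu_\Omega=\pi_*\rho$. Since $\pi$ is continuous $\mu_\Omega$-almost everywhere, Step~2 and \eqref{eq:back} give
\[
\Av_N\delta_{\phi(\vf(n))y}\to\pi_*\rho.
\]
Finally, $H=\{P(0):P\in\tilde H\}$ is a connected Lie subgroup of $G$ containing $\phi(V)$. The restriction of $\pi$ to $\tilde Y$ is continuous and satisfies $\pi(Pz)=P(0)\pi(z)$. It therefore maps $\Omega_n$ onto $Y_n=H\phi(p(n))y$, and $\mu_{\Omega_n}$ to $\mu_{Y_n}$. So the $Y_n$ are closed, $Y_{n+Q}=Y_n$, and $\pi_*\rho=\frac1Q\sum_{j=1}^Q\mu_{Y_j}$.
\end{proof}

This completes the proofs of Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC}.

\section{An open question}

Our argument equidistributes the whole Taylor polynomial of $\vf$, which is why it needs (P) for the derivatives. For $f(t)=t\log t$ and $W(t)=t$, the derivative has no limiting distribution modulo $1$, although the conclusions of Theorem~\ref{thmB} hold \cite{Ts1,BR}.

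\begin{Question}
Can the argument of Section~\ref{sec:C} be adapted to the case where the dichotomy in \textup{(P)} is assumed only for linear combinations of $f_1,\dots,f_k$?
\end{Question}

\end{document}
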